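\documentclass{article}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{geometry}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\G}{\mathbf{G}}
\newcommand{\U}{\mathcal{U}}
\DeclareMathOperator{\tr}{trace}

\begin{document}

\title{On the Limiting Power of Invariant Tests: Short Proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An invariant test for correlation of regression disturbances may lose all of its power as the correlation grows. The general theory of this phenomenon, due to \citet{PP}, rests on three theorems about the limiting power. We give short, self-contained proofs of all three at full strength. The first theorem is obtained by taking expectations in one elementary inequality. The other two follow from bounded convergence, because the test, regarded as a function of the standardized disturbances, converges along subsequences outside a cone of Lebesgue measure zero. As by-products we obtain an explicit error bound in the first theorem and remove a continuity assumption from the second.
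\end{abstract}

\section{Introduction}

Strong correlation among the disturbances of a linear regression need not be easy to detect. \citet{K85} proved that the power of the Durbin-Watson test can tend to zero as the autocorrelation tends to one, and \citet{K05} found the same \emph{zero-power trap} for the Cliff-Ord test. Cases in which the limit lies strictly between zero and one were studied by \citet{Z89} and \citet{LR00}. \citet{M10} proposed to explain such results by the position of a single direction $e$ relative to the rejection region. Difficulties with his argument were noticed by \citet{My12}, who worked with distributions that escape to infinity. A general theory was then established by \citet{PP}, henceforth PP. Their central result, Theorem 2.7, says that the power of an invariant test $\varphi$ that is continuous at $e$ tends to $\varphi(e)$. Their two other main results, Theorems 2.16 and 2.18, cover important cases in which $\varphi$ is discontinuous at $e$.\footnote{Numbers of results in PP refer to the version of December 2014.} \citet{P21} builds on this theory to construct tests that escape the trap. We know of no proofs at this level of generality other than those in PP.

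The present note gives simpler proofs of the three theorems. Where PP follow the distribution of the data, or of a maximal invariant, to its limit, we prove a deterministic statement about the test and integrate only at the end. This has the following effects. (i) The first theorem reduces to one inequality. No maximal invariant has to be constructed, the support of the limit distributions need not be found, and the continuous mapping and Portmanteau theorems are not used. (ii) No transformed densities have to be computed for the second theorem, and the requirement that the density of the disturbances be almost everywhere continuous disappears. (iii) Absolutely continuous and elliptically symmetric disturbances are handled by the same argument.

Several ingredients are borrowed. The rescaling of the data and the expansion behind the third theorem come from PP. Dominating an increment of a bounded function by a small constant plus a quadratic is the device familiar from the proof of Korovkin's theorem \citep{Ko60}. Our only lemma is a form of the classical fact that linear substitutions act continuously on $L^{1}$; see \citet{Za92} for related results on general group actions.

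Section \ref{frame} fixes the notation and Section \ref{main} states the theorems. Section \ref{gen} records what the proofs yield in addition. Appendix \ref{comments} compares our arguments with those of PP. The proofs are in Appendix \ref{proofs} and the lemma is in Appendix \ref{aux}. No result of PP is used.

\section{The limiting power of invariant tests}

\subsection{Framework\label{frame}}

We work in the setting of PP. Let
\begin{equation*}
\mathbf{y}=X\beta+\mathbf{u},
\end{equation*}
where $X$ is a fixed $n\times k$ matrix of rank $k$, with $n\geq2$ and $0\leq k<n$, and where $\beta\in\R^{k}$. [For $k=0$ read $X\beta=0$.] The vector $\mathbf{u}$ is centered and has covariance matrix $\sigma^{2}\Sigma(\rho)$, with $0<\sigma<\infty$ and $\rho\in[0,a)$. The matrices $\Sigma(\rho)$ are known and positive definite, and $\Sigma(0)=I_{n}$. The distribution of $\mathbf{u}$ is determined by $(\beta,\sigma,\rho)$, on which it may otherwise depend in any way. We write $P_{\beta,\sigma,\rho}$ for the distribution of $\mathbf{y}$ and $E_{\beta,\sigma,\rho}$ for the corresponding expectation. A test of $\rho=0$ against $\rho>0$ is a Borel function $\varphi:\R^{n}\to[0,1]$, and a test statistic is a Borel function $T:\R^{n}\to\R$. We are concerned with $E_{\beta,\sigma,\rho}(\varphi)$ as $\rho\to a$. \emph{Throughout, $\beta$ and $\sigma$ are arbitrary but fixed.}

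Let $\lambda(\rho)$ be the largest eigenvalue of $\Sigma(\rho)$ and put $\Omega(\rho)=\Sigma(\rho)/\lambda(\rho)$. A square root of $\Sigma$ is any $n\times n$ matrix $L$ with $LL'=\Sigma$, the symmetric positive definite one being $\Sigma^{1/2}$. If $L$ and $L_{\ast}$ are square roots of $\Sigma$, then $L_{\ast}^{-1}L$ is orthogonal. For a function $F$ of $\rho$ whose values are matrices, or pairs of matrices, $\U(F)$ denotes the set of its accumulation points as $\rho\to a$. Given a unit vector $e$, we write $\Pi=I_{n}-ee'$ for the projection onto its orthogonal complement $e^{\bot}$. The symbol $\G$ stands for a standard Gaussian $n$-vector. Unless another measure is named, ``null'' and ``almost everywhere'' (a.e.) refer to Lebesgue measure.

\subsubsection{Invariance and cones}

A function $f$ on $\R^{n}$ is called \emph{invariant} ($G_{X}$-invariant in PP) if $f(\gamma y+X\theta)=f(y)$ for all $y\in\R^{n}$, $\gamma\neq0$, and $\theta\in\R^{k}$. Dividing the argument by $e'y$, we see that such a function satisfies
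\begin{equation}
f(y)=f\left(e+\frac{\Pi y}{e'y}\right)\qquad\text{whenever }e'y\neq0.\label{chart}
\end{equation}
We say that $f$ is \emph{constant on rays} if $f(\gamma x)=f(x)$ for all $x$ and all $\gamma>0$. A \emph{cone} is a Borel set whose indicator is constant on rays. If $\z$ is spherically symmetric with $\Pr(\z=0)=0$, then $\z/\Vert\z\Vert$ and $\G/\Vert\G\Vert$ are both uniformly distributed on the unit sphere $S^{n-1}$. Hence in this case
\begin{equation}
Ef(\z)=Ef(\G)\qquad\text{for every bounded Borel function $f$ that is constant on rays.}\label{gauss}
\end{equation}

\subsection{Main results\label{main}}

Assumptions \ref{A1}--\ref{A4} below are the assumptions that carry the same numbers in PP.

\subsubsection{Tests that are continuous at the concentration direction}

\begin{assumption}\label{A1}
There is an $e\in\R^{n}$ such that $\Omega(\rho)\to ee'$ as $\rho\to a$.
\end{assumption}

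Since $\Omega(\rho)$ has largest eigenvalue one, $e$ is a unit vector. Consequently,
\begin{equation}
\eta(\rho):=\tr(\Pi\,\Omega(\rho))\to\tr(\Pi ee')=0.\label{eta}
\end{equation}

\begin{assumption}\label{A2}
Let $\mathbf{v}_{\rho}=(\mathbf{y}-X\beta)/(\sigma\lambda^{1/2}(\rho))$, where $\mathbf{y}$ has distribution $P_{\beta,\sigma,\rho}$. If $\rho_{m}\to a$ and the distributions of $\mathbf{v}_{\rho_{m}}$ converge weakly to $P$, then $P(\{0\})=0$.
\end{assumption}

The first result is Theorem 2.7 of PP.

\begin{theorem}\label{T1}
Let Assumptions \ref{A1} and \ref{A2} hold. If $\varphi$ is an invariant test that is continuous at $e$, then $E_{\beta,\sigma,\rho}(\varphi)\to\varphi(e)$ as $\rho\to a$.
\end{theorem}

\subsubsection{The boundary cases}

\begin{assumption}\label{A3}
For all parameter values, $\mathbf{u}$ is distributed as $\sigma L(\rho)\z$. Here $L(\rho)$ is a square root of $\Sigma(\rho)$, and $\z$ is a fixed centered random vector with covariance matrix $I_{n}$.
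\end{assumption}

\begin{assumption}\label{A4}
For some unit vector $e$, some numbers $c(\rho)>0$, and some square roots $L_{\ast}(\rho)$ of $\Sigma(\rho)$, the matrices $c(\rho)\Pi L_{\ast}(\rho)$ converge as $\rho\to a$ to a matrix $\Lambda$ that is injective on $e^{\bot}$.
\end{assumption}

The range of $\Lambda$ is contained in $e^{\bot}$ and has dimension at least $n-1$, so it equals $e^{\bot}$.

\begin{assumption}\label{A5}
The vector $\z$ of Assumption \ref{A3} satisfies $\Pr(\z\in C)=0$ for every null cone $C$.
\end{assumption}

Each part of Theorems 2.16 and 2.18 of PP requires either that $\z$ have a density, or that $\z$ be spherically symmetric with $\Pr(\z=0)=0$. We refer to the latter as the \emph{elliptical case}. Assumption \ref{A5} holds trivially in the former case, and by (\ref{gauss}) in the latter. It therefore imposes no additional restriction.

\begin{theorem}\label{T2}
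Let Assumptions \ref{A3}, \ref{A4}, and \ref{A5} hold, and let $\varphi$ be an invariant test with $\varphi(y+e)=\varphi(y)$ for all $y$. Call $\varphi$ nontrivial if it is neither a.e.\ zero nor a.e.\ one.
\begin{enumerate}
\item The set of accumulation points of $E_{\beta,\sigma,\rho}(\varphi)$ as $\rho\to a$ is
\begin{equation*}
\left\{E\varphi(\Lambda U\z):U\in\U(L_{\ast}^{-1}L)\right\}.
\end{equation*}
In particular, the power converges if $\Lambda U\z$ has the same distribution for all these $U$.

\item This set is bounded away from zero and one if $\varphi$ is nontrivial and $\Pr(\z\in C)>0$ for every cone $C$ that is not null. The condition on $\z$ is met if $\z$ has a density $p$ such that, for almost all $s\in S^{n-1}$ with respect to surface measure, $r\mapsto p(rs)$ is not a.e.\ zero on $(0,\infty)$.

\item In the elliptical case the power converges to $E\varphi(\Lambda\z)=E\varphi(\Lambda\G)$. This number lies in $(0,1)$ if $\varphi$ is nontrivial.
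\end{enumerate}
\end{theorem}

The extra invariance required here is automatic when $e$ lies in the column space of $X$. The next theorem concerns tests whose critical value is the value of the test statistic at $e$.

\begin{theorem}\label{T3}
Let Assumptions \ref{A1}, \ref{A3}, \ref{A4}, and \ref{A5} hold, with one and the same $e$. Let $T$ be an invariant test statistic such that
\begin{equation}
T(e+h)=T(e)+D(h)+o(\Vert h\Vert^{q})\qquad\text{as }h\to0,\label{taylor}
\end{equation}
where $D$ is a homogeneous polynomial of degree $q\geq1$ that is not identically zero on $e^{\bot}$.
\begin{enumerate}
\item The accumulation points of $P_{\beta,\sigma,\rho}(T>T(e))$ as $\rho\to a$ are exactly the numbers
\begin{equation}
\Pr\left((e'U_{0}\z)^{q}D(\Lambda U\z)>0\right),\qquad(U,U_{0})\in\U(L_{\ast}^{-1}L,\Sigma^{-1/2}L).\label{limit}
\end{equation}
For even $q$ these are the numbers $\Pr(D(\Lambda U\z)>0)$ with $U\in\U(L_{\ast}^{-1}L)$. For odd $q$ the probability in (\ref{limit}) equals
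\begin{equation}
\Pr(D(\Lambda U\z)>0,\ e'U_{0}\z>0)+\Pr(D(\Lambda U\z)<0,\ e'U_{0}\z<0).\label{odd}
\end{equation}
In either case the power converges if the relevant index set has only one element.

\item In the elliptical case with $q$ even, the power converges to $\Pr(D(\Lambda\z)>0)=\Pr(D(\Lambda\G)>0)$. In the elliptical case with $q$ odd, its accumulation points are exactly the numbers (\ref{odd}) with $U=I_{n}$ and $U_{0}\in\U(\Sigma^{-1/2}L_{\ast})$, and $\z$ may be replaced there by $\G$. Such a number equals $1/2$ if $\Lambda U_{0}'e=0$, which is true in particular if $\Lambda U_{0}'$ is symmetric.

\item In the elliptical case with $q$ odd, the power converges to $1/2$ provided that
\begin{equation}
\lambda^{-1/2}(\rho)\,c(\rho)\,\Pi\,\Sigma(\rho)\,ee'\to0\qquad\text{as }\rho\to a.\label{off}
\end{equation}
\end{enumerate}
\end{theorem}

\begin{remark}
Part 1 of Theorem \ref{T2} contains Parts A.1 and A.2 of Theorem 2.16 of PP, Part 2 contains their Part A.3, and Part 3 is their Part B. Theorem \ref{T3} contains Theorem 2.18 of PP part by part.
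\end{remark}

\section{Some generalizations\label{gen}}

\begin{remark}\emph{(An error bound)}
For an invariant test $\varphi$, a unit vector $e$, and $\delta>0$ put
\begin{equation}
\omega(\delta)=\sup_{\Vert h\Vert<\delta}|\varphi(e+h)-\varphi(e)|.\label{omega}
\end{equation}
In the elliptical case we have, for every $\rho$,
\begin{equation*}
|E_{\beta,\sigma,\rho}(\varphi)-\varphi(e)|\leq\omega(\delta)+\tfrac{3}{2}\left((1+\delta^{-2})\,\eta(\rho)\right)^{1/3}.
\end{equation*}
Indeed, by (\ref{gauss}) we may take $\z=\G$. The coordinate of $\mathbf{v}_{\rho}$ along a leading eigenvector of $\Omega(\rho)$ is then standard normal, so that $E\exp(-K\Vert\mathbf{v}_{\rho}\Vert^{2})\leq(2K)^{-1/2}$. Now choose $2K=((1+\delta^{-2})\eta(\rho))^{-2/3}$ in (\ref{bound}) below. [We do not claim that the exponent is optimal.] If $\varphi$ is the indicator of a rejection region whose boundary does not contain $e$, then $\omega(\delta)=0$ for small $\delta$.
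\end{remark}

\begin{remark}\emph{(Distributional assumptions)}
(i) If Assumption \ref{A2} is dropped from Theorem \ref{T1}, the proof still gives $\limsup_{m}|E_{\beta,\sigma,\rho_{m}}(\varphi)-\varphi(e)|\leq P(\{0\})$ whenever $\rho_{m}\to a$ and the distributions of $\mathbf{v}_{\rho_{m}}$ converge weakly to $P$.

(ii) Assumption \ref{A5} is a reformulation of Condition (*) in Remark 3.1 of PP. They observe that this condition suffices for their Theorem 2.18, but for their Theorem 2.16 they supplement it with a.e.\ continuity of a density. Theorem \ref{T2} shows that no continuity is needed.
\end{remark}

\appendix

\section{Comments on the proofs in Preinerstorfer and P\"{o}tscher (2017)\label{comments}}

For their Theorem 2.7, PP choose a measurable selection of signs on the sphere that is continuous near $e$, and build a maximal invariant from it. In their Lemma C.1 they locate the support of every weak accumulation point of the rescaled data and apply the continuous mapping theorem to the maximal invariant. They finish with a Portmanteau theorem for discontinuous integrands. We retain their rescaling and the second-moment calculation (\ref{eta}), and inequality (\ref{key}) replaces the other steps just listed. The only theorem on weak convergence that remains is the selection theorem. It is needed because Assumption \ref{A2} is itself a statement about weak limits.

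For their Theorem 2.16, PP prove a.e.\ convergence of transformed densities and apply Scheff\'{e}'s lemma. They apply it a second time to show that the limit is continuous in $U$, and they treat the elliptical case by constructing a Gaussian vector on an enlarged probability space. We retain their identity $\varphi(y)=\varphi(\Pi y)$ and their use of polar coordinates. Convergence is obtained from Lemma \ref{L}, which does not involve the distribution of $\z$. Continuity in $U$ is not required, since a set of accumulation points is always closed.

For their Theorem 2.18 the core computation, an almost sure expansion of the test statistic, is the one used below. The saving here is more modest. The decomposition (\ref{split}) makes a separate treatment of the remainder unnecessary, the Portmanteau theorem is not needed, and one matrix product takes the place of their Lemma C.2.

\section{Proofs for Section \ref{main}\label{proofs}}

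\textbf{Proof of Theorem \ref{T1}:} Let $\delta>0$ and $K>0$, and let $\omega(\delta)$ be as in (\ref{omega}). For every $v\in\R^{n}$,
\begin{equation}
|\varphi(v)-\varphi(e)|\leq\omega(\delta)+\exp(-K\Vert v\Vert^{2})+K(1+\delta^{-2})\Vert\Pi v\Vert^{2}.\label{key}
\end{equation}
Indeed, if $\Vert\Pi v\Vert<\delta|e'v|$, then the left-hand side is at most $\omega(\delta)$ by (\ref{chart}). Otherwise $(1+\delta^{-2})\Vert\Pi v\Vert^{2}\geq\Vert v\Vert^{2}$, and the last two terms add up to at least one because $\exp(-t)+t\geq1$.

By invariance the power equals $E\varphi(\mathbf{v}_{\rho})$, and $E\mathbf{v}_{\rho}\mathbf{v}_{\rho}'=\Omega(\rho)$. Taking expectations in (\ref{key}) thus gives
\begin{equation}
|E_{\beta,\sigma,\rho}(\varphi)-\varphi(e)|\leq\omega(\delta)+E\exp(-K\Vert\mathbf{v}_{\rho}\Vert^{2})+K(1+\delta^{-2})\,\eta(\rho).\label{bound}
\end{equation}
Since $E\Vert\mathbf{v}_{\rho}\Vert^{2}\leq n$, every sequence $\rho_{m}\to a$ has a subsequence along which the distributions of $\mathbf{v}_{\rho_{m}}$ converge weakly, to $P$ say.\footnote{This is the selection theorem: a tight sequence of probability measures on $\R^{n}$ has a subsequence that converges weakly to a probability measure \citep[Theorem 29.3]{B95}.} Along this subsequence the right-hand side of (\ref{bound}) tends to $\omega(\delta)+\int\exp(-K\Vert v\Vert^{2})\,dP(v)$, by (\ref{eta}). As $\delta\to0$ and $K\to\infty$, this tends to $P(\{0\})=0$. $\blacksquare$

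\medskip

The two remaining proofs use the same reduction. Let $\rho_{m}\to a$ be a sequence along which the orthogonal matrices appearing in the theorem converge, to $U$ or to $(U,U_{0})$, respectively. It suffices to show that the power tends to the asserted value along some subsequence. For then every asserted value is an accumulation point, and by compactness of the orthogonal group there are no others. Put
\begin{equation*}
L_{m}=L(\rho_{m}),\qquad B_{m}=c(\rho_{m})\Pi L_{m},\qquad B=\Lambda U.
\end{equation*}
By Assumption \ref{A4} we have $B_{m}\to B$, and $B$ has range $e^{\bot}$. If $\varphi$ is an invariant test and $\psi:\R^{n}\to[0,1]$ is Borel and constant on rays, then
\begin{equation}
\varphi(L_{m}x)\to\psi(x)\text{ for a.e.\ }x\qquad\text{implies}\qquad E_{\beta,\sigma,\rho_{m}}(\varphi)=E\varphi(L_{m}\z)\to E\psi(\z).\label{transfer}
\end{equation}
This follows from bounded convergence: the exceptional points $x$ form a null cone, which has probability zero by Assumption \ref{A5}.

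\medskip

\noindent\textbf{Proof of Theorem \ref{T2}:} 1. For $\gamma\neq0$ we have $\varphi(y+\gamma e)=\varphi(y/\gamma+e)=\varphi(y/\gamma)=\varphi(y)$, and hence $\varphi(y)=\varphi(\Pi y)$. Since $B$ has range $e^{\bot}$, there is a matrix $H$ with $BH=\Pi$. The matrices $N_{m}=I_{n}+H(B_{m}-B)$ satisfy $BN_{m}=B_{m}$ and $N_{m}\to I_{n}$. With $\psi(x)=\varphi(Bx)$ we therefore have
\begin{equation}
\varphi(L_{m}x)=\varphi(B_{m}x)=\psi(N_{m}x).\label{subst}
\end{equation}
By Lemma \ref{L} this converges to $\psi(x)$ a.e.\ along a subsequence. Now apply (\ref{transfer}).

2. For large $m$ both $L_{m}$ and $N_{m}$ are nonsingular. Since $\varphi$ is nontrivial, (\ref{subst}) shows that neither of the cones $\{\psi>0\}$ and $\{\psi<1\}$ is null. Hence $0<E\psi(\z)<1$. The set of accumulation points is thus contained in $(0,1)$, and it is compact because it is closed in $[0,1]$. For the last claim use polar coordinates:
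\begin{equation*}
\Pr(\z\in C)=\int_{C\cap S^{n-1}}\int_{0}^{\infty}p(rs)\,r^{n-1}\,dr\,ds.
\end{equation*}
The inner integral is positive for almost all $s$, and $C\cap S^{n-1}$ has positive surface measure if the cone $C$ is not null.

3. Here $U\z$ is distributed as $\z$ for every orthogonal $U$. By (\ref{gauss}), $E\varphi(\Lambda\z)=E\varphi(\Lambda\G)$, and every cone that is not null has positive probability. The claims now follow from Parts 1 and 2. $\blacksquare$

\medskip

\noindent\textbf{Proof of Theorem \ref{T3}:} 1. Write $\lambda_{m}=\lambda(\rho_{m})$ and $\Omega_{m}=\Omega(\rho_{m})$. From $I_{n}=ee'+\Pi$ we obtain
\begin{equation}
\lambda_{m}^{-1/2}L_{m}=eb_{m}'+t_{m}B_{m},\qquad\text{where }b_{m}=\lambda_{m}^{-1/2}L_{m}'e\text{ and }t_{m}=\lambda_{m}^{-1/2}/c(\rho_{m})>0.\label{split}
\end{equation}
Since $t_{m}^{2}\tr(B_{m}B_{m}')=\eta(\rho_{m})\to0$ and $B\neq0$, we have $t_{m}\to0$. The eigenvalues of $\Omega_{m}$ lie in $[0,1]$, so $\Vert e-\Omega_{m}^{1/2}e\Vert\leq\Vert e-\Omega_{m}e\Vert\to0$. Therefore $b_{m}=(\Sigma^{-1/2}(\rho_{m})L_{m})'\,\Omega_{m}^{1/2}e$ converges to the unit vector $b=U_{0}'e$.

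The polynomial $Q(x)=(b'x)^{q}D(Bx)$ is not identically zero, because $B$ has range $e^{\bot}$. Hence $Q(x)\neq0$ a.e. Fix such an $x$. Then $h_{m}=B_{m}x/(b_{m}'x)$ is defined for large $m$ and converges to $h=Bx/(b'x)$, and $D(h)=Q(x)/(b'x)^{2q}$ has the sign of $Q(x)$. By (\ref{chart}), (\ref{split}), and (\ref{taylor}),
\begin{equation*}
T(L_{m}x)-T(e)=T(e+t_{m}h_{m})-T(e)=t_{m}^{q}\left(D(h)+o(1)\right).
\end{equation*}
For all large $m$ we thus have $T(L_{m}x)>T(e)$ if and only if $Q(x)>0$. Applying (\ref{transfer}) to the indicators of $\{T>T(e)\}$ and $\{Q>0\}$ gives (\ref{limit}). For odd $q$ this is plainly (\ref{odd}). For even $q$ note that $\Pr(b'\z=0)=0$ by Assumption \ref{A5}, and that by compactness every $U\in\U(L_{\ast}^{-1}L)$ occurs in some pair $(U,U_{0})$ in (\ref{limit}).

2. In the elliptical case $L(\rho)\z$ is distributed as $L_{\ast}(\rho)\z$, so we may take $L=L_{\ast}$. Then $U=I_{n}$ and $B=\Lambda$, and the formulas follow from Part 1 and (\ref{gauss}). Let $q$ be odd and $\Lambda b=0$. The reflection $x\mapsto x-2bb'x$ preserves $\Lambda x$ and reverses the sign of $b'x$, so it turns $Q$ into $-Q$. Thus $Q(\G)$ is symmetrically distributed. Being almost surely nonzero, it is positive with probability $1/2$. If $\Lambda U_{0}'$ is symmetric, then $\Lambda b=U_{0}\Lambda'e=0$.

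3. At $\rho=\rho_{m}$ the matrix in (\ref{off}) equals $B_{m}b_{m}e'$, which converges to $\Lambda be'$. Hence $\Lambda b=0$ for every $U_{0}\in\U(\Sigma^{-1/2}L_{\ast})$, and Part 2 applies. $\blacksquare$

\section{An auxiliary result\label{aux}}

The following lemma is classical, and we include its proof for completeness. We use that the continuous functions with compact support are dense in $L^{1}(\R^{n})$, and that convergence in $L^{1}$ implies a.e.\ convergence along a subsequence \citep[Theorems 3.14 and 3.12]{R87}.

\begin{lemma}\label{L}
Let $\psi$ be a bounded Borel function on $\R^{n}$ and let $N_{m}\to I_{n}$. Then there is a subsequence along which $\psi(N_{m}x)\to\psi(x)$ for a.e.\ $x$.
\end{lemma}

\noindent\textbf{Proof:} Put $f(x)=\psi(x)\exp(-\Vert x\Vert)$, and let $g$ be continuous with compact support. For large $m$,
\begin{equation*}
\Vert f\circ N_{m}-f\Vert_{1}\leq\left(1+|\det N_{m}|^{-1}\right)\Vert f-g\Vert_{1}+\Vert g\circ N_{m}-g\Vert_{1}.
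\end{equation*}
The last term tends to zero by dominated convergence, and $\Vert f-g\Vert_{1}$ can be made arbitrarily small. Hence $f\circ N_{m}\to f$ in $L^{1}$, and therefore a.e.\ along a subsequence. It remains to multiply by $\exp(\Vert N_{m}x\Vert)$, which tends to $\exp(\Vert x\Vert)$. $\blacksquare$

\end{document}
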